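\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[bookmarks=false]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Hr}{\overline{H}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Tor}{Tor}
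\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\BPS}{BPS}

\begin{document}

\title{BPS integrality of colored HOMFLY-PT homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the exterior-colored HOMFLY-PT homologies of a link split coherently into tensor products when the variables on the strands are moved apart. From this we deduce the refined form of the Labastida--Mari\~no--Ooguri--Vafa integrality conjecture for every link. With all three gradings retained, the generating series of unreduced homology is a product of quantum dilogarithms, with finitely many factors in each color. We also determine for which knots the reduced version of the conjecture holds, and construct BPS vector spaces for the positive braid knots among them.

\smallskip
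\noindent Keywords: \textbf{Knot homology, HOMFLY-PT, LMOV conjecture, deformation, factorization.}
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The \emph{colored HOMFLY-PT polynomials} of a link form an infinite family of rational functions, one for each labelling of its components by representations. Ooguri--Vafa \cite{OV} and Labastida--Mari\~no--Vafa \cite{LMV} predicted that this family is very rigid. Its generating series should count \emph{BPS states}, and it should therefore factor into quantum dilogarithms, finitely many for each color. This is the integrality part of the \emph{LMOV conjecture}, a proof of which was published by Liu--Peng \cite{LP}.

These polynomials are Euler characteristics of \emph{link homology theories}, which Gukov--Schwarz--Vafa \cite{GSV} interpreted as spaces of BPS states. One thus expects the product expansion to survive when Euler characteristics are replaced by Poincar\'e series. This \emph{refined LMOV conjecture} has been tested on examples by Garoufalidis--Kucharski--Su\l{}kowski \cite{GKS} and Kameyama--Nawata \cite{KN}. It follows from Donaldson--Thomas theory \cite{KS,Efi} whenever the generating series is that of a symmetric quiver, as in the knots-quivers correspondence \cite{KRSS}; see \cite{SW,Hig} for the polynomials of rational links. With the homological grading included, this route has required knowing the homology in every color, which is the case only for special families such as torus knots \cite{HM,Xu}. Poincar\'e series obey no skein relation, so the methods for polynomials do not apply. We are not aware of an earlier result that covers all knots.

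Here we prove refined integrality for all links labelled by exterior powers, without computing any homology. The starting point is the idea behind Wedrich's theorem on exponential growth \cite{Wed}, which builds on Rose--Wedrich \cite{RW}. When deformation parameters are separated into groups, colored homology splits into a tensor product of homologies of smaller colors. In \cite{Wed}, a single such deformation gives a spectral sequence, and hence an inequality. We let the variables on the strands themselves play the role of the parameters, and we keep all the splittings at once. Their compatibility yields exact identities.

\subsection{Integrality, refined}
Let $\beta$ be a braid whose closure has $r$ components, and let $\kk\in\N^r$. We write $H_\kk$ for the unreduced colored HOMFLY-PT homology of Mackaay--Sto\v{s}i\'c--Vaz \cite{MSV} and Webster--Williamson \cite{WW}, where the $\nu^{th}$ component carries the $k_\nu^{th}$ exterior power. It has an internal grading $i$, a Hochschild grading $j$ and a homological grading $h$, normalized in Section~\ref{sec-hom}. We record its Poincar\'e series as
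\begin{equation}\label{eqn-P}
\PP_\kk(a,q,t):=\sum_{i,j,h}\dim H_\kk^{i,j,h}\,(-q)^i(-a)^j(-t)^h .
\end{equation}
The signs lose no information. Up to a change of variables, setting $t=1$ gives the colored HOMFLY-PT polynomial of the blackboard-framed closure.

\begin{mainthm}\label{thm-1}
For every braid there are integers $N_\kk^{i,j,h}$, only finitely many of them non-zero for each $\kk$, such that
\[
\sum_{\kk\in\N^r}\PP_\kk\,x^\kk=\prod_{\kk\neq0}\ \prod_{i,j,h}\ \prod_{l\geq0}\left(1-q^{i+2l}a^jt^hx^\kk\right)^{-N_\kk^{i,j,h}} .
\]
See Theorem~\ref{thm-int}.
\end{mainthm}

The existence of integer exponents is formal; the content is their finiteness. Every framed link is the blackboard closure of a braid, so all framings are covered. The structural result behind Theorem~\ref{thm-1} is the following.

\begin{mainthm}\label{thm-2}
Up to shifts of the internal grading, the homologies $H_\kk$ form a factorization system over the symmetric powers of the affine line. See Theorem~\ref{thm-fact}.
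\end{mainthm}

\subsection{The predicted structure}
In the remaining statements the closure of $\beta$ is a knot. The first one refines a pattern that Kononov--Morozov \cite{KM} observed for polynomials.

\begin{mainthm}\label{thm-3}
The series $\widetilde\PP_k:=(q^2;q^2)_k\,\PP_k$ are Laurent polynomials. If $q^2$ is a primitive $d^{th}$ root of unity and $0\leq l<d$, then
\[
\widetilde\PP_{dk+l}(a,q,t)=\widetilde\PP_1(a^d,q^d,t^d)^k\;\widetilde\PP_l(a,q,t).
\]
See Corollary~\ref{cor-roots}.
\end{mainthm}

Computations in the physics literature usually replace $\PP_k$ by the product $\QQ_k$ of the Poincar\'e series of the \emph{reduced} homology $\Hr_k$ and of the $k$-labelled unknot. We say that a knot has \emph{exact growth} if equality holds, for all $k$, in Wedrich's inequality $\dim\Hr_k\geq(\dim\Hr_1)^k$. This property goes back to Gorsky--Gukov--Sto\v{s}i\'c \cite{GGS}; for torus knots see Conners \cite{Con}.

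\begin{mainthm}\label{thm-4}
The series $\sum_k\QQ_kx^k$ has an expansion as in Theorem~\ref{thm-1} if and only if the knot has exact growth. See Theorem~\ref{thm-red}.
\end{mainthm}

\begin{mainthm}\label{thm-5}
Suppose that $\beta$ is positive with $w$ crossings and that its closure has exact growth. Then the exponents of $\sum_k(-q)^{wk^2}\PP_kx^k$ are
\[
N_k^{i,j,h}=(-1)^{k-1+j+h}\dim\BPS_k^{i,j,h}
\]
for explicit finite-dimensional triply-graded vector spaces $\BPS_k$. See Theorem~\ref{thm-pos}.
\end{mainthm}

The factor $(-q)^{wk^2}$ amounts to a change of framing. Theorem~\ref{thm-5} is an analogue of Efimov's positivity theorem \cite{Efi} that needs no quiver.

\subsection{Open problems}
Two parts of the physical picture are not established here.

\smallskip\noindent\textit{The genus expansion.} For polynomials, the LMOV conjecture also asserts a divisibility property of the BPS invariants, which encodes their expansion by genus. We do not refine this part. The $y$-ified homology of Gorsky--Hogancamp \cite{GH}, which has a second set of splitting parameters, looks like the right setting for it.

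\smallskip\noindent\textit{Positivity in general.} Theorem~\ref{thm-1} is unconditional, whereas Theorem~\ref{thm-5} assumes exact growth and a particular framing. We make no claim about the signs of the exponents for other links.

\medskip
\noindent\textbf{Outline of the paper:} Section~\ref{sec-fact} proves Theorem~\ref{thm-2}, using a model of the crossing complexes in which the splitting of \cite{RW} needs no rescaling. Section~\ref{sec-bps} deduces the other theorems. The principle that factorization forces integrality is due to Kontsevich--Soibelman \cite[Section 6]{KS}; see also Okounkov \cite[Section 5.3]{Oko}. We prove the version that we need by passing to a Koszul dual Lie algebra, in the spirit of Beilinson--Drinfeld \cite{BD} and Dotsenko--Feigin--Reineke \cite{DFR}. The facts used about this Lie algebra are collected in Section~\ref{sec-app}.

\medskip
\noindent\textbf{Conventions:} We work over $\C$. Polynomial variables have internal degree $2$, and $q^dM$ denotes $M$ with internal degrees raised by $d$. We put $(q^2;q^2)_k=\prod_{i=1}^k(1-q^{2i})$.

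\section{Factorization of colored HOMFLY-PT homology}\label{sec-fact}
Section~\ref{sec-alph} introduces factorization systems. In Sections~\ref{sec-cross} and~\ref{sec-hom} we describe colored homology while allowing labels to change at crossings. This extra freedom makes the splitting in Section~\ref{sec-split} an isomorphism of complexes.

\subsection{Alphabets}\label{sec-alph}
Let $\Lambda_n$ be the ring of symmetric polynomials in $n$ variables. We regard it as the coordinate ring of the space of monic polynomials of degree $n$ in $z$. For a sequence $\bb$ with sum $|\bb|=n$ we put $R_\bb:=\bigotimes_i\Lambda_{b_i}$. Multiplication of polynomials makes $R_\bb$ a free $\Lambda_n$-module of finite rank.

For $n=n'+n''$ let $\rho\in\Lambda_{n'}\otimes\Lambda_{n''}$ be the resultant, which has degree $2n'n''$. Put
\[
U=U_{n',n''}:=(\Lambda_{n'}\otimes\Lambda_{n''})[\rho^{-1}],\qquad M^U:=U\otimes_{\Lambda_n}M .
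\]
The ring $U$ is \'etale over $\Lambda_n$, since the Jacobian of multiplication is $\pm\rho$.

\begin{lem}\label{lem-crt}
Let $P',P'',X_1,\dots,X_m$ be monic polynomials over a commutative ring $S$. Suppose that $P'P''=X_1\cdots X_m$ and that the resultant of $P'$ and $P''$ is a unit. Then, locally on $\Spec S$, there are unique monic factorizations $X_i=X_i'X_i''$ with $\prod X_i'=P'$ and $\prod X_i''=P''$. In particular,
\begin{equation}\label{eqn-ring}
R_\bb^U\cong\prod_{\bb'+\bb''=\bb,\ |\bb'|=n'}(R_{\bb'}\otimes R_{\bb''})[\rho^{-1}].
\end{equation}
\end{lem}
\begin{proof}
The module $S[z]/(X_i)$ is the direct sum of its parts annihilated by $P'$ and by $P''$, and both are projective over $S$. The only candidates for $X_i'$ and $X_i''$ are the characteristic polynomials of $z$ on these parts. They have the required products, because $S[z]/(P'P'')$ has a filtration with quotients $S[z]/(X_i)$.
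\end{proof}

Fix positive integers $m_1,\dots,m_r$ and call $n(\kk):=\sum m_\nu k_\nu$ the \emph{weight} of $\kk$. Vector spaces graded by $(i,j,h,\kk)$ are regarded as super vector spaces with parity $j+h$. We write $F_{[n]}$ for the part of weight $n$ of such a space $F$.

\begin{defi}\label{def-fact}
A \emph{factorization system} consists of finitely generated triply-graded $\Lambda_{n(\kk)}$-modules $F_\kk$, with $F_0=\C$, and $\Lambda_n$-linear maps
\[
\delta_{n',n''}\colon F_{[n]}\to(F_{[n']}\otimes F_{[n'']})[\rho^{-1}],\qquad n=n'+n'',
\]
which preserve $(i,j,h,\kk)$ and satisfy the following conditions.
\begin{enumerate}
\item[(F1)] The induced map $F_{[n]}^U\to(F_{[n']}\otimes F_{[n'']})[\rho^{-1}]$ is an isomorphism.
\item[(F2)] The maps $\delta_{n,0}$ and $\delta_{0,n}$ are the identity, and the super flip takes $\delta_{n',n''}$ to $\delta_{n'',n'}$.
\item[(F3)] The composites $(\delta\otimes1)\delta$ and $(1\otimes\delta)\delta$ agree as maps to the module $(F_{[n_1]}\otimes F_{[n_2]}\otimes F_{[n_3]})[(\rho_{12}\rho_{13}\rho_{23})^{-1}]$.
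\end{enumerate}
It is \emph{regular up to weight $n_0$} if, for $n\leq n_0$, the maps $\delta_{n',n''}$ have homogeneous $\Lambda_n$-linear lifts to $F_{[n']}\otimes F_{[n'']}$ which satisfy (F2) and (F3) without localization.
\end{defi}

\subsection{Crossings}\label{sec-cross}
Consider a crossing with incoming labels $(b_1,b_2)$ and outgoing labels $(c_1,c_2)$. We only require that $b_1+b_2=c_1+c_2$, and we call $b_2-c_1$ the \emph{defect}. The defect is zero exactly when the labels follow the strands.

\begin{defi}
Let $Z^s$ be the affine scheme of tuples $(u_1,\dots,u_s;A,X_2,B,Y_2)$, where the $u_i$ are scalars and the other entries are monic polynomials of degrees $b_1-s$, $b_2$, $c_1-s$, $c_2$ with $AX_2=BY_2$. Put
\[
X_1:=A\prod_i(z-u_i),\qquad Y_1:=B\prod_i(z-u_i).
\]
Let $\partial_i\colon Z^{s+1}\to Z^s$ omit $u_i$ and multiply $A$ and $B$ by $z-u_i$. We define $K^s\subset\OO(Z^s)$ to be the space of functions that are antisymmetric in the $u_i$, with differential $d=\sum_i(-1)^{i-1}\partial_i^*$.
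\end{defi}

The maps $\partial_i$ preserve $X_1,X_2,Y_1,Y_2$. Thus $K$ is a complex of bimodules, on which $R_{(b_1,b_2)}$ acts through $(X_1,X_2)$ and $R_{(c_1,c_2)}$ acts through $(Y_1,Y_2)$. The scheme $Z^s$ is finite and flat over both rings, so each $K^s$ is free of finite rank on either side. The two induced actions of $\Lambda_{b_1+b_2}$ agree. We let $K^\vee$ be the dual of $K$ over $R_{(b_1,b_2)}$.

Suppose that the defect is zero. Division by the Vandermonde determinant identifies $K^s$ with $q^{s(s-1)}\OO(Z^s)^{S_s}$. Up to this shift, it is the singular Soergel bimodule of the square web with rungs $b_1-s$ and $b_2-s$. Under this identification, $d$ restricts a function to the locus where the rungs share a root $u$, and then applies the divided difference trace in $u$. This is the usual differential, which is in any case unique up to scalars \cite[Corollary 5.7]{WW}. The standard normalization puts the generator of the web bimodule in degree $s^2-b_1b_2$, and the crossing complex shifts it by $q^{-s}$. Hence the complex of \cite{MSV,WW} for one type of crossing, which we call positive, is
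\[
T=q^{-b_1b_2}K,
\]
with the web containing an edge of label $b_1+b_2$ in homological degree zero. The negative crossing complex is homotopy inverse to $T$. An adjoint of an invertible complex is its inverse, so we may use $q^{b_1b_2}K^\vee$ for it.

For non-zero defect, $K$ is a shifted Rickard complex in the sense of Hogancamp--Rose--Wedrich \cite{HRW}. The following property is known in that setting. We give a direct proof.

\begin{lem}\label{lem-contract}
If the defect is negative, then $K$ and $K^\vee$ are contractible as complexes of bimodules.
\end{lem}
\begin{proof}
It suffices to treat $K$. The scheme $Z^s$ is flat over $\Lambda_{b_1+b_2}$ and \'etale where $X_1X_2$ is square-free. So functions are determined by their values at such points. Fix $X_1,X_2,Y_1,Y_2$ with $X_1X_2=Y_1Y_2$ square-free, and let $J$ be the set of common roots of $X_1$ and $Y_1$. The points of $Z^s$ above it are the $s$-tuples of distinct elements of $J$.

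The poles of $X_2/Y_1$ are simple and are exactly the elements of $J$. Since $e:=c_1-b_2-1\geq0$, the numbers $w(u):=\Res_{z=u}z^eX_2/Y_1$ satisfy $\sum_{u\in J}w(u)=1$. For $g\in K^{s+1}$ define
\[
(\eta g)(u_1,\dots,u_s):=\sum_{u\in J\setminus\{u_1,\dots,u_s\}}w(u)\,g(u,u_1,\dots,u_s).
\]
Then $\eta$ is linear over both rings, $\eta g$ is antisymmetric, and $d\eta+\eta d=\sum_uw(u)=1$.

It remains to see that $\eta g$ is a regular function. By antisymmetry, $g=g_1\prod_i(u-u_i)$ with $g_1$ regular. Lift $g_1$ to a polynomial in the coordinates of $Z^{s+1}$. For its two rung polynomials, substitute the quotients of $A$ and $B$ under division with remainder by $z-u$. This gives a polynomial $G(u)$ with coefficients in $\OO(Z^s)$. As $Y_1=B\prod_i(z-u_i)$, the function $\eta g$ is the sum of all finite residues of $G(z)z^eX_2(z)/B(z)$. This sum is the coefficient of $z^{-1}$ in the expansion at infinity, which is regular because $B$ is monic.
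\end{proof}

\subsection{Link homology}\label{sec-hom}
Fix a diagram of $\beta$. A \emph{labelling} $\ell$ assigns a non-negative integer to each arc between crossings of its closure, so that incoming and outgoing labels have the same sum at each crossing. Its weight $n(\ell)$ is the sum of the labels on a cross-section of the braid.

Place $K$ at each positive crossing and $K^\vee$ at each negative one. The defect of a negative crossing is that of the complex being dualized. Extend these by identity bimodules on the other strands, and tensor them along the braid. The result is a complex $C_\ell$ of bimodules over the ring $R=R_\bb$ of the boundary labels. The left and right actions of $\Lambda_{n(\ell)}$ on it agree. Define
\[
F_\ell^{*,j,h}:=H^h\big(\HH_j(R,C_\ell)\big),
\]
where Hochschild homology is applied to each term and carries its natural internal grading. This is a finitely generated $\Lambda_{n(\ell)}$-module, concentrated in even internal degrees. By Lemma~\ref{lem-contract},
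\begin{equation}\label{eqn-vanish}
F_\ell=0\quad\text{if some crossing has negative defect.}
\end{equation}

The labellings with all defects zero are those that are constant on link components, and we identify them with vectors $\kk\in\N^r$. Their weight is $\sum m_\nu k_\nu$, where $m_\nu$ is the number of strands in the $\nu^{th}$ component. Let $\lk(\kk)=\sum\pm b_1b_2$ be the signed sum over all crossings. It is the quadratic form of the linking matrix in the blackboard framing. By Section~\ref{sec-cross}, colored HOMFLY-PT homology is
\begin{equation}\label{eqn-norm}
H_\kk=q^{-\lk(\kk)}F_\kk ,
\end{equation}
and this formula fixes our normalization. Changing the braid representative only shifts the gradings \cite{WW}.

We need that Hochschild homology commutes with \'etale base change, as in \cite{WG}.

\begin{lem}\label{lem-etale}
Let $S\to S'$ be \'etale, let $R$ be a commutative $S$-algebra, and let $M$ be an $R$-bimodule on which the two actions of $S$ agree. Put $R'=S'\otimes_SR$ and $M'=S'\otimes_SM$. Then the natural map $S'\otimes_S\HH_*(R,M)\to\HH_*(R',M')$ is an isomorphism.
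\end{lem}
\begin{proof}
By flatness, the source is $\HH_*(R,M')=\Tor_*^{R'\otimes R'}(R'\otimes_RR',M')$. Since $S\to S'$ is \'etale, $R'\otimes_RR'=R'\times Q$, and some element of the kernel of $S'\otimes S'\to S'$ acts as the identity on $Q$. This element kills $M'$, so $Q$ does not contribute.
\end{proof}

\subsection{Separating the variables}\label{sec-split}

\begin{thm}\label{thm-fact}
The modules $F_\kk$ form a factorization system. If $\beta$ is positive, it is regular in all weights.
\end{thm}
\begin{proof}
Fix $n=n'+n''$. All sums below run over the decompositions $\ell=\ell'+\ell''$ into labellings of weights $n'$ and $n''$.

\emph{Step 1: one positive crossing.} We include the polynomials on the other strands among the coordinates of $Z^s$. Concatenating the $u_i$ and multiplying the polynomials defines maps $Z^{s'}_{\ell'}\times Z^{s''}_{\ell''}\to Z^{s'+s''}_\ell$. Pulling back along them gives a chain map $K_\ell\to K_{\ell'}\otimes K_{\ell''}$. Indeed, the terms of $d$ with $i\leq s'$ give $d\otimes1$, and the others give $(-1)^{s'}1\otimes d$.

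Apply Lemma~\ref{lem-crt} to the two factorizations $\prod(z-u_i)\,AX_2\cdots$ and $\prod(z-u_i)\,BY_2\cdots$ of the total polynomial. It shows that the base change of $Z^s_\ell$ to $U$ is a disjoint union of copies of the loci $\{\rho\neq0\}\subset Z^{s'}_{\ell'}\times Z^{s''}_{\ell''}$. There is one copy for each decomposition of $\ell$ and each $s'$-element subset of $\{1,\dots,s\}$, which records the $u_i$ that are roots of $P'$. The group $S_s$ permutes these subsets transitively, with stabilizer $S_{s'}\times S_{s''}$. Taking antisymmetric functions, we find that pull-back is an isomorphism
\[
K_\ell^U\cong\bigoplus(K_{\ell'}\otimes K_{\ell''})[\rho^{-1}]
\]
of complexes of bimodules over the rings \eqref{eqn-ring}.

\emph{Step 2: the braid.} The terms of $K$ are free of finite rank, so dualizing commutes with base change and with $\otimes_\C$. The inverse transpose of the isomorphism in Step 1 is therefore an isomorphism of the same form for $K^\vee$. Now tensor these isomorphisms along the braid. The idempotents in \eqref{eqn-ring} force the decompositions at consecutive crossings to match. We obtain a decomposition of $C_\ell^U$ into summands $(C_{\ell'}\otimes C_{\ell''})[\rho^{-1}]$, together with summands whose left and right boundary labels are decomposed differently.

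\emph{Step 3: the closure.} Hochschild homology over the product ring \eqref{eqn-ring} kills the summands of the second kind. We apply Lemma~\ref{lem-etale} to $\Lambda_n\to U$ and to $\Lambda_{n'}\otimes\Lambda_{n''}\to U$, and use the K\"unneth isomorphisms for Hochschild homology and for complexes. Since both ring maps are flat, this gives
\begin{equation}\label{eqn-split}
F_\ell^U\cong\bigoplus(F_{\ell'}\otimes F_{\ell''})[\rho^{-1}].
\end{equation}

\emph{Step 4: the defects.} Let $\ell=\kk$. At each crossing, the defects of $\ell'$ and $\ell''$ add up to zero. Unless they all vanish, one of the two labellings has a negative defect, and the summand is zero by \eqref{eqn-vanish}. Only decompositions $\kk=\kk'+\kk''$ remain. So \eqref{eqn-split} defines maps $\delta_{n',n''}$ that satisfy (F1).

\emph{Step 5: compatibility.} The construction works in the same way for three pairwise coprime factors. The maps of schemes in Step 1 are unital and associative. They are commutative up to reordering the $u_i$, and on antisymmetric functions this reordering is the Koszul sign $(-1)^{s's''}$. So the isomorphisms of Step 1 are unital, associative and symmetric. Steps 2 and 3 use only the canonical isomorphisms which commute duals, tensor products and Hochschild homology with base change and with $\otimes_\C$. These are themselves associative and symmetric, so \eqref{eqn-split} inherits all three properties. The symmetry comes with the sign $(-1)^{j'j''+h'h''}$. Multiplying $\delta$ by $(-1)^{h'j''}$ preserves associativity and turns this into the super sign for the parity $j+h$. This proves (F2) and (F3).

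If $\beta$ is positive, no duals occur. Then $\delta$ is the localization of a map built from the pull-backs in Step 1, the maps on Hochschild homology induced by $R_\bb\to R_{\bb'}\otimes R_{\bb''}$, and the K\"unneth isomorphisms. Steps 4 and 5 apply to this map before localization.
\end{proof}

\section{BPS invariants}\label{sec-bps}
After recalling admissible series in Section~\ref{sec-adm}, we prove Theorem~\ref{thm-1} in Section~\ref{sec-int}. Theorems~\ref{thm-3} and~\ref{thm-4} follow in Section~\ref{sec-red}, and Theorem~\ref{thm-5} in Section~\ref{sec-pos}.

\subsection{Admissible series}\label{sec-adm}
We work in $\Z[a^{\pm1},t^{\pm1}]((q))[[x_1,\dots,x_r]]$. For a series $\sum c_\mu\mu$ in monomials $\mu$, each involving some $x_\nu$, put $\Exp(\sum c_\mu\mu):=\prod(1-\mu)^{-c_\mu}$. The \emph{character} of a graded super vector space is
\[
\ch V:=\sum(-1)^{j+h}\dim V^{i,j,h}_\kk\,q^ia^jt^hx^\kk ,
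\]
so that $\ch\Sym V=\Exp(\ch V)$.

\begin{defi}
A series is \emph{admissible} if it equals $\Exp\big(\sum_{\kk\neq0}N_\kk x^\kk/(1-q^2)\big)$ with all $N_\kk\in\Z[a^{\pm1},q^{\pm1},t^{\pm1}]$.
\end{defi}

This is the type of expansion in Theorem~\ref{thm-1}. The $N_\kk$ of weight at most $n_0$ depend only on the terms of the series of weight at most $n_0$.

\begin{exa}
For the trivial braid on one strand, $H_k=\Lambda_k\otimes\bigwedge(de_1,\dots,de_k)$. The $q$-binomial theorem gives
\[
\sum_k\PP_kx^k=\sum_kx^k\prod_{i=1}^k\frac{1-aq^{2i}}{1-q^{2i}}=\Exp\left(\frac{(1-aq^2)x}{1-q^2}\right).
\]
\end{exa}

We use the following theorem of Kontsevich--Soibelman. Our $q$ is their $q^{1/2}$, and our coefficient $\lambda$-ring is $\Z[a^{\pm1},t^{\pm1}]$.

\begin{thm}\cite[Section 6.1, Theorem 9]{KS}\label{thm-KS}
Let $L$ be a symmetric integer matrix of size $r$. If $\sum Z_\kk x^\kk$ is admissible, then so is $\sum(-q)^{\kk^TL\kk}Z_\kk x^\kk$.
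\end{thm}

\subsection{Integrality}\label{sec-int}
Let $F$ be a factorization system that is regular up to weight $n_0$. Then $D:=\bigoplus_{n\leq n_0}F_{[n]}$ is a connected cocommutative super coalgebra. Let $\LL(D)$ be the complex recalled in Section~\ref{sec-app}. It is the free Lie superalgebra on the positive weight part of $D$, with parity reversed, and its differential is induced by $\delta$.

Each $F_{[n_1]}\otimes\dots\otimes F_{[n_p]}$ of total weight $n$ is a finitely generated $\Lambda_n$-module. Permutations of the factors and the maps $\delta$ are $\Lambda_n$-linear. Hence $\LL(D)_{[n]}$ is a bounded complex of finitely generated $\Lambda_n$-modules.

\begin{prop}\label{prop-support}
For $n\leq n_0$, the cohomology of $\LL(D)_{[n]}$ is supported on the curve $\{(z-u)^n\mid u\in\C\}\subset\Spec\Lambda_n$. In particular, it is finitely generated over $\C[e_1]$.
\end{prop}
\begin{proof}
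Let $n=n'+n''$ with $n',n''>0$. The coalgebra $D\otimes D$ is graded by pairs of weights, and $\LL(D\otimes D)_{[n',n'']}$ is a complex of $\Lambda_{n'}\otimes\Lambda_{n''}$-modules. By cocommutativity, $\delta\colon D\to D\otimes D$ is a coalgebra map. It induces a chain map
\begin{equation}\label{eqn-Lie}
\LL(D)_{[n]}^U\longrightarrow\LL(D\otimes D)_{[n',n'']}[\rho^{-1}].
\end{equation}

We claim that this is an isomorphism. By Lemma~\ref{lem-Lie}(1), it suffices to check this on tensor powers. By \eqref{eqn-ring}, the module $(F_{[n_1]}\otimes\dots\otimes F_{[n_p]})^U$ is a direct sum over the decompositions $n_i=n_i'+n_i''$ with $\sum n_i'=n'$. On each summand, $\rho$ is the product of the resultants of all pairs $(P_i',P_l'')$. In particular, the resultant of $P_i'$ and $P_i''$ is invertible for each $i$. So (F1), applied to each tensor factor, identifies the summand with $\big(\bigotimes_iF_{[n_i']}\otimes F_{[n_i'']}\big)[\rho^{-1}]$. This proves the claim.

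The target of \eqref{eqn-Lie} is acyclic by Lemma~\ref{lem-Lie}(3). Since $U$ is flat over $\Lambda_n$, the cohomology of $\LL(D)_{[n]}$ vanishes on the image of $\Spec U$. Every polynomial with two distinct roots lies in such an image. Finally, $e_1=nu$ is a coordinate on the remaining curve, which gives the last assertion.
\end{proof}

To reduce to the regular case we clear denominators. For $N\geq0$ define
\[
F^{(N)}_\kk:=q^{2Nn(\kk)^2}F_\kk,\qquad\delta^{(N)}:=\rho^{2N}\delta .
\]

\begin{lem}\label{lem-twist}
$F^{(N)}$ is a factorization system. For fixed $n_0$ and all sufficiently large $N$, it is regular up to weight $n_0$.
\end{lem}
\begin{proof}
The degree of $\rho^{2N}$ is $2N(n^2-n'^2-n''^2)$, so $\delta^{(N)}$ preserves the shifted grading. An even power of $\rho$ is invariant under the flip, and both composites in (F3) are multiplied by $(\rho_{12}\rho_{13}\rho_{23})^{2N}$. This proves the first statement.

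Only finitely many pairs $(n',n'')$ have $n\leq n_0$, and the modules $F_{[n]}$ are finitely presented. So for large $N$ all these maps $\delta^{(N)}$ lift, and we take the identity as the lift if $n'n''=0$. The failures of (F2) and (F3) for the lifts are maps from finitely generated modules that vanish after localization. They are therefore killed by a power of $\rho$ and of $\rho_{12}\rho_{13}\rho_{23}$ respectively. Increasing $N$, and multiplying the lifts accordingly, removes them.
\end{proof}

\begin{thm}\label{thm-int}
The character of every factorization system is admissible. Consequently, $\sum_\kk\PP_\kk x^\kk$ is admissible for every braid.
\end{thm}
\begin{proof}
Fix $n_0$, choose $N$ as in Lemma~\ref{lem-twist}, and form $D$ from $F^{(N)}$. By Lemma~\ref{lem-Lie}(2) we have $\ch D=\Exp(-\ch H\LL(D))$. By Proposition~\ref{prop-support}, $(1-q^2)\ch H\LL(D)_{[n]}$ is a Laurent polynomial for $n\leq n_0$. So $\ch F^{(N)}$ agrees with an admissible series up to weight $n_0$.

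Now apply Theorem~\ref{thm-KS} with $L_{\mu\nu}=-2Nm_\mu m_\nu$. It shows that $\ch F$ also agrees with an admissible series up to weight $n_0$. As $n_0$ was arbitrary, $\ch F$ is admissible.

For a braid, the modules $F_\kk$ lie in even internal degrees. Hence \eqref{eqn-P} and \eqref{eqn-norm} give $\PP_\kk x^\kk=(-q)^{-\lk(\kk)}\ch F_\kk$. The second statement follows from Theorem~\ref{thm-fact} and one more application of Theorem~\ref{thm-KS}.
\end{proof}

\begin{rem}
Theorem~\ref{thm-int} applies in particular to blackboard cables. Their exterior colorings realize all tensor products of exterior powers, and these span the representation ring. In this sense the theorem covers the Ooguri--Vafa series in any number of variables for each link component.
\end{rem}

\subsection{Roots of unity and reduced homology}\label{sec-red}
From now on, $\beta$ has $m$ strands and closes to a knot.

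\begin{cor}\label{cor-roots}
Let $Z=\sum Z_kx^k$ be admissible, for example $Z=\sum\PP_kx^k$. Then $\widetilde Z_k:=(q^2;q^2)_kZ_k$ is a Laurent polynomial. If $q^2$ is a primitive $d^{th}$ root of unity and $0\leq l<d$, then
\[
\widetilde Z_{dk+l}(a,q,t)=\widetilde Z_1(a^d,q^d,t^d)^k\,\widetilde Z_l(a,q,t).
\]
\end{cor}
\begin{proof}
We have $\widetilde Z_1=N_1$ and
\[
\log Z=\sum_{e,k\geq1}\frac{N_k(a^e,q^e,t^e)}{e(1-q^{2e})}\,x^{ek}.
\]
The coefficient of $x^s$ has poles only at $q=0$ and at roots of unity. At the given value of $q$, it has at most a simple pole, and none unless $d$ divides $s$. For $s=d$ its polar part is that of $\pi:=N_1(a^d,q^d,t^d)/(d(1-q^{2d}))$.

Exponentiating, we see that $Z_{dk+l}$ has a pole of order at most $k$, and that $Z_{dk+l}-Z_l\,\pi^k/k!$ has a pole of smaller order. On the other hand, $(q^2;q^2)_{dk+l}$ vanishes to order $k$, with leading term $k!\,d^k(1-q^{2d})^k\,(q^2;q^2)_l$. Both claims follow.
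\end{proof}

Let $\Lambda_k$ act through one strand on the complex $\HH_*(R,q^{-\lk(k)}C_k)$, whose cohomology is $H_k$. Let $V_k$ be the cohomology of its derived tensor product with $\C$ over $\Lambda_k$. Wedrich \cite[Section 3.3]{Wed} shows that $V_k$ is finite-dimensional and that
\[
V_k\cong\Hr_k\otimes\textstyle\bigwedge(de_1,\dots,de_k),
\]
where $\Hr_k$ is the reduced homology, whose gradings we normalize by this formula. Thus $\QQ_k$ is the Poincar\'e polynomial of $V_k$, with the signs of \eqref{eqn-P}, divided by $(q^2;q^2)_k$.

\begin{thm}\label{thm-red}
The following are equivalent:
\begin{enumerate}
\item the series $\sum\QQ_kx^k$ is admissible;
\item the knot has exact growth;
\item $H_k$ is a free $\Lambda_k$-module for every $k$.
\end{enumerate}
\end{thm}
\begin{proof}
The complex above is quasi-isomorphic to a minimal complex of graded free $\Lambda_k$-modules, of total rank $\dim V_k$. So $H_k$ is finitely generated, of rank at most $\dim V_k$. Equality holds if and only if the differential of the minimal complex vanishes, that is, if and only if $H_k$ is free. In that case $\QQ_k=\PP_k$. For $k=1$ this is always so, by Rasmussen \cite[Section 2.8]{Ras}.

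At $a=q=t=-1$, the Laurent polynomials $\widetilde\PP_k$ and $\widetilde\QQ_k$ evaluate to the rank of $H_k$ and to $\dim V_k$ respectively. Corollary~\ref{cor-roots} with $d=1$ shows that $H_k$ has rank $(\dim V_1)^k$. Since $\dim V_k=2^k\dim\Hr_k$, conditions (2) and (3) are equivalent. Condition (3) implies (1) by Theorem~\ref{thm-int}. Finally, (1) implies (2) by Corollary~\ref{cor-roots} applied to $\sum\QQ_kx^k$.
\end{proof}

\subsection{BPS vector spaces}\label{sec-pos}

\begin{thm}\label{thm-pos}
Suppose that the closure of $\beta$ has exact growth, and let $w$ be the writhe of $\beta$. If $\beta$ is positive, there are finite-dimensional triply-graded vector spaces $\BPS_k$, placed in color $k$, such that
\[
\sum_k(-q)^{wk^2}\PP_kx^k=\Exp\left(\frac{1}{1-q^2}\sum_{k\geq1}(-1)^{k-1}\ch\BPS_k\right).
\]
For arbitrary $\beta$ and fixed $k_0$, such an identity holds modulo $x^{k_0+1}$ after replacing $w$ by $w+2Nm^2$, for all sufficiently large $N$.
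\end{thm}
\begin{proof}
The left-hand side is $\ch F$ in the first case and $\ch F^{(N)}$ in the second. These systems are regular in the relevant weights, by Theorem~\ref{thm-fact} and Lemma~\ref{lem-twist}. Form $D$ accordingly. The part of $\LL(D)$ of color $k$ is a complex of $\Lambda_{mk}$-modules
\[
\LL^1\to\LL^2\to\dots\to\LL^k,
\]
graded by word length. Write $\mathcal{H}^p$ for its cohomology and $\mm$ for the irrelevant ideal.

By Theorem~\ref{thm-red}, each $F_l$ is free of finite rank over $\Lambda_l$. It is an $R$-module that is finite over both $\Lambda_l$ and $\Lambda_{ml}$, so it has depth $l$ over $\Lambda_{ml}$ as well. Hence each $F_{l_1}\otimes\dots\otimes F_{l_p}$ with $\sum l_i=k$ has depth $k$ over $\Lambda_{mk}$. Each $\LL^p$ is a direct summand of a sum of such modules, so $H^e_\mm(\LL^p)=0$ for $e<k$. Therefore the local hypercohomology of the complex vanishes in degrees at most $k$.

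By Proposition~\ref{prop-support}, the modules $\mathcal{H}^p$ have dimension at most one. So the spectral sequence with second page $H^e_\mm(\mathcal{H}^p)$ is concentrated in $e\in\{0,1\}$ and degenerates. It follows that $H^e_\mm(\mathcal{H}^p)=0$ whenever $e+p\leq k$. Thus $\mathcal{H}^p=0$ for $p<k$, and $H^0_\mm(\mathcal{H}^k)=0$. The latter means that $\mathcal{H}^k$ is free over $\C[e_1]$, and it has finite rank.

We define $\BPS_k:=\mathcal{H}^k/e_1\mathcal{H}^k$. Word length $k$ contributes the sign $(-1)^k$ to the character of $\LL(D)$, so the formula follows from Lemma~\ref{lem-Lie}(2).
\end{proof}

\section{Appendix on the Lie algebra of a coalgebra}\label{sec-app}
Let $D=\C\oplus\overline D$ be a cocommutative super coalgebra, graded as in Section~\ref{sec-alph}, with $\overline D$ in positive weights. We assume that each weight space is finite-dimensional in each degree, is bounded below in $i$, and involves only finitely many pairs $(j,h)$.

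The \emph{cobar complex} $\Omega D$ is the tensor algebra on $\overline D$ with reversed parity, equipped with the derivation induced by the reduced coproduct. Its cohomological degree is the word length. By cocommutativity, the differential preserves the free Lie superalgebra $\LL(D)\subset\Omega D$. This is Quillen's construction \cite[Appendix B]{Qui}. In characters, word length $p$ contributes an additional sign $(-1)^p$. The following facts are standard.

\begin{lem}\label{lem-Lie}
\begin{enumerate}
\item In word length $p$, the space $\LL(D)$ is the image of an idempotent of $\C[S_p]$ that does not depend on $D$.
\item We have $\ch D=\Exp(-\ch H\LL(D))$.
\item The complex $\LL(D\otimes D)_{[n',n'']}$ is acyclic if $n',n''>0$.
\end{enumerate}
\end{lem}
\begin{proof}
Statement (1) is the Dynkin--Specht--Wever theorem.

The algebra $\Omega D$ is the enveloping algebra of $\LL(D)$. By the Poincar\'e--Birkhoff--Witt theorem, symmetrization is an isomorphism of complexes $\Sym\LL(D)\to\Omega D$. In characteristic zero, this gives $H\Omega D\cong\Sym H\LL(D)$. Since $\ch\Omega D=\sum_p(-\ch\overline D)^p=1/\ch D$, statement (2) follows.

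The K\"unneth theorem for cobar complexes now gives
\[
\Sym H\LL(D\otimes D)\cong H\Omega D\otimes H\Omega D\cong\Sym\big(H\LL(D)\oplus H\LL(D)\big),
\]
compatibly with all gradings. By induction on the weight, the graded dimensions of a super vector space in positive weights are determined by those of its symmetric algebra. So $H\LL(D\otimes D)$ is concentrated in weights of the form $(n,0)$ and $(0,n)$, which proves (3).
\end{proof}

\end{document}
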